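\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\Lift}{\mathsf{lift}}
\newcommand{\bound}{n^3/2^{\sqrt{\log n}/2}}
\spnewtheorem{algo}[theorem]{Algorithm}{\bfseries}{\upshape}

\begin{document}

\title{Trivalent Graph Isomorphism and\\ Canonization below Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Isomorphism testing for graphs of maximum degree three is a classical
application of permutation group algorithms. The best known run times,
$\CO(n^3\log n)$ deterministically and $\CO(n^3)$ with randomization, were
obtained by Galil, Hoffmann, Luks, Schnorr and Weber in 1982. We give a
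deterministic algorithm with run time $\CO(\bound)$, which improves on the
cubic bound by more than any power of $\log n$. Within the same time, the
algorithm computes a canonical form and generators of the automorphism group.
It rests on a generic procedure that finds the least element in a union of
orbits of sparse digraphs under the automorphism group of a binary tree. Almost
all generators of that group belong to the lowest levels of the tree. We avoid
multiplying these generators with each other, and instead solve for the
required group elements in large batches by fast matrix multiplication.
\end{abstract}

\section{Introduction}

Isomorphism testing asks whether two graphs differ only in the names of their
vertices. Canonization is the more demanding task of renaming the vertices of a
single graph in such a way that isomorphic inputs yield identical outputs. Here,
we consider both tasks for \emph{trivalent} graphs, by which we mean simple
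graphs of maximum degree at most three. Already on this class, combinatorial
refinement of any fixed dimension fails to decide isomorphism~\cite{CFI92}.

The known efficient algorithms use permutation groups, following an approach
introduced by Babai~\cite{Babai79}. The automorphisms of a connected trivalent
graph that fix a given edge form a $2$-group. Furst, Hopcroft and
Luks~\cite{FHL80} derived a subexponential test from this fact, and
Luks~\cite{Luks82} obtained polynomial time, in fact for every fixed degree.
Polynomial-time canonization is due to Babai and Luks~\cite{BL83} and to
F\"urer, Schnyder and Specker~\cite{FSS83}. In work first presented in 1982,
Galil, Hoffmann, Luks, Schnorr and Weber~\cite{GHLSW87} lowered the run time of
the trivalent test to $\CO(n^3\log n)$, and to $\CO(n^3)$ for a Las Vegas
algorithm. To our knowledge, these bounds have not been improved since. Later
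progress on graphs of bounded degree, e.g.~\cite{GNS18,HJ26}, concerns the
growth of the exponent with the degree.

The cubic bound has a natural source. The groups involved may need $\Omega(n)$
generators, and one descends through a chain of up to $\Omega(n)$ subgroups of
index two. Each step multiplies many generators by a pivot element, at cost~$n$
per product. This is Gaussian elimination, except that the row operations do
not commute, so fast matrix multiplication does not apply to it directly.

We make two contributions. The first is a generic algorithm for the automorphism
group~$W$ of a complete binary tree with~$n$ leaves. Given $\CO(n)$ sparse
digraphs on the leaves, it finds the least digraph in the union of their
$W$-orbits (Theorem~\ref{T:orbit}). The algorithm cuts the tree at height~$h$.
The part above the cut contributes fewer than $n/2^h$ generators, which we can
afford to treat by elimination. Below the cut, we never form a long product of
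generators. We determine a required element one level at a time, and after each
level we solve the earlier constraints again on the remaining levels. This
recursion makes a number of calls that is roughly exponential in~$h^2$, but its
shape is the same for all inputs, so that $n$ inputs can share each call through
one matrix product. The two costs are balanced for~$h$ of order
$\sqrt{\log n}$.

The second contribution is the application to trivalent graphs. We place a
rooted trivalent graph on the leaves of the tree in near-linear time, in a way
that is unique up to~$W$, and obtain deterministic isomorphism testing and
canonization in time $\CO(\bound)$ (Theorem~\ref{T:main}). The saving exceeds
every power of $\log n$ but is not polynomial; we do not achieve
$\CO(n^{3-\varepsilon})$.

Several ingredients are classical. Auxiliary binary trees and generating
sequences with steps of index two are used by Galil et al.~\cite{GHLSW87}. The
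triangular action of~$W$ on polynomials goes back to
Kaloujnine~\cite{Kaloujnine48}. Stabilizers and canonical forms of vectors under
unipotent groups are computed along a flag by Luks~\cite{Luks92} and
Schwingel~\cite{Schwingel00}, and linear algebra on the layers of a permutation
group is developed by Luks and McKenzie~\cite{LM88}. The new elements are the
batched lifting procedure of Section~\ref{sec:lower} and its combination with
elimination above the cut. All proofs are given in the appendix. The only
external result they use is fast linear algebra.

\section{Foundations}\label{sec:found}

We work on a word RAM with words of $\Theta(\log n)$ bits. Logarithms are to
base~$2$, and $\tO$ suppresses powers of $\log n$. Bits are elements of~$\F$.
Bit strings and vectors are ordered lexicographically, with $0<1$, and the
\emph{leading position} of a non-zero vector is the position of its first~$1$.
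Groups act on the right. We fix $\omega=2.38$ and use that products and reduced
row echelon forms of matrices over~$\F$ with $\CO(n)$ rows and columns can be
computed deterministically in time $\CO(n^\omega)$~\cite{CW90,IMH82,Storjohann00}.

\begin{definition}
The group $W_b$ consists of the permutations of $\bits^b$ that preserve the
length of the longest common prefix of any two strings. Equivalently,
$g\in W_b$ is given by a \emph{portrait}, an arbitrary family of bits $g[v]$
indexed by the strings~$v$ of length less than~$b$, via
\[
  (x^g)_i = x_i + g[x_1\cdots x_{i-1}] \qquad (1\le i\le b).
\]
The same formula lets $W_b$ act on shorter strings. We say that~$g$ \emph{fixes
the first~$r$ bits} if $g[v]=0$ whenever $|v|<r$.
\end{definition}

\noindent Thus $W_b$ is the automorphism group of the complete binary tree with
leaves $\bits^b$. Products, inverses, and conversions between portraits and
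permutation tables take time $2^b\cdot b^{\CO(1)}$.

The trees that occur in the algorithm are usually incomplete, so we need an
invariant way of cutting them into complete pieces. A \emph{cell} of height~$t$
is a complete binary tree of height~$t$ with unordered children whose leaves are
distinct objects. We \emph{join} two disjoint cells of equal height by giving
them a new common root. Take a list of disjoint cells of non-increasing height
with at most~$2^b$ leaves in total. A \emph{layout} of this list in $\bits^b$ is
obtained by ordering the children of every node, numbering the leaves
$0,1,2,\dots$ cell by cell from left to right, and writing these numbers with~$b$
bits.

\begin{definition}\label{D:pack}
Let $\emptyset\ne D\subseteq\bits^\ell$. To each prefix~$v$ of a member of~$D$
we assign a family of cells of distinct heights that partitions the members
of~$D$ extending~$v$. If $|v|=\ell$, the family is the single leaf~$v$. If only
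one of $v0,v1$ is a prefix of a member, then~$v$ inherits its family. Otherwise
we add the families of $v0$ and $v1$ like binary numbers. For $t=0,1,\dots$:
\begin{itemize}
\item if both families have a cell of height~$t$, these two are joined to form
  the next carry, and the incoming carry, if any, is output;
\item if exactly one family has such a cell and there is an incoming carry,
  these two are joined to form the next carry;
\item otherwise, the only cell of height~$t$ present, if any, is output.
\end{itemize}
We write $\pack(D)$ for the family of the empty prefix, listed by decreasing
height. If $|D|\le2^b$, then $\iota_D\colon D\to\bits^b$ denotes the layout of
$\pack(D)$ in which children are ordered by their least leaves.
\end{definition}

\noindent The addition is that of binomial queues~\cite{Vuillemin78}. What
matters here is that it is symmetric in its two arguments.

\begin{example}
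For $D=\{000,001,010,100,101,110\}$, the prefix~$0$ has cells with leaves
$\{000,001\}$ and $\{010\}$, and the prefix~$1$ has $\{100,101\}$ and $\{110\}$.
The cells of $\pack(D)$ have leaves $\{000,001,100,101\}$ and $\{010,110\}$.
\end{example}

\begin{lemma}\label{L:pack}
\begin{enumerate}
\item Let $\lambda,\lambda'$ be layouts in $\bits^b$ of two lists of cells, and
  let~$f$ be a bijection between their leaves that maps the $k$-th cell of the
  first list isomorphically onto the $k$-th cell of the second, for all~$k$.
  Then there is $g\in W_b$ such that $\lambda'(f(x))=\lambda(x)^g$ for all~$x$.
\item The list $\pack(D)$ can be computed in time $|D|\cdot\ell^{\CO(1)}$. A
  bijection between subsets $D,D'$ of $\bits^\ell$ that preserves lengths of
  longest common prefixes maps the cells of $\pack(D)$ isomorphically onto those
  of $\pack(D')$, in order.
\item Let $|D|\le 2^b$, $r\le b$, and let $g\in W_\ell$ satisfy $D^g=D$. Then
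  there is $g'\in W_b$ with $\iota_D(x^g)=\iota_D(x)^{g'}$ for all $x\in D$.
  If~$g$ fixes the first $\max(\ell-r,0)$ bits, then $g'$ can be chosen to fix
  the first $b-r$ bits.
\end{enumerate}
\end{lemma}

\section{Generic Orbit Minimization}\label{sec:orbit}

Throughout this section, $n=2^d$ with $d\ge1$, and $W=W_d$. We let~$\G$ be the
set of digraphs on $\bits^d$ with at least one and at most $3n$ arcs, given as
lists of arcs. The group~$W$ acts on~$\G$. We fix an integer~$h$ with
$0\le 2h\le d$ and put $J=2d\cdot4^h$.

\begin{theorem}\label{T:orbit}
There are a linear order on~$\G$, depending only on~$d$ and~$h$, and a
deterministic algorithm that, given a non-empty list of at most $3n$ digraphs
$Y_k\in\G$, computes
\begin{enumerate}
\item the least element $Y^*$ of the union of the orbits $Y_k^W$;
\item all~$k$ with $Y^*\in Y_k^W$, each with some $a_k\in W$ such that
  $Y_k^{a_k}=Y^*$;
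\item $\CO(n)$ generators of the stabilizer of $Y^*$ in~$W$.
\end{enumerate}
Its run time is $\tO\big(n^3/2^h+(J+1)^{h+1}\cdot n^\omega\big)$. For
$h=\lfloor0.55\sqrt d\rfloor$, this is $\CO(\bound)$.
\end{theorem}

\noindent The cut at height~$h$ is expressed by the normal subgroups
\[
  N_i=\{g\in W\mid g\text{ fixes the first }d-h+i\text{ bits}\}
  \qquad(0\le i\le h).
\]
We write $N=N_0$ and note that $N_h=1$. For $i<h$, the map
\[
  \sigma_i\colon N_i\to\F^{2^{d-h+i}},\qquad
  \sigma_i(g)=(g[v])_{|v|=d-h+i},
\]
is a surjective homomorphism with kernel $N_{i+1}$. We let $e_i(a)\in N_i$ be
the element whose portrait is~$a$ at depth $d-h+i$ and zero elsewhere.

We first define the order (Section~\ref{sec:code}), then treat~$N$
(Section~\ref{sec:lower}) and $W/N$ (Section~\ref{sec:upper}), and finally
combine the two (Section~\ref{sec:combine}).

\subsection{Triangular Codes}\label{sec:code}

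We compare digraphs by a code that consists of few blocks, on each of which~$N$
acts by translations once the preceding blocks are fixed.

We identify an arc $(x,y)$ with the string $x_1y_1\cdots x_dy_d$. In this
way~$W$ acts as a subgroup of $W_{2d}$, and~$N$ fixes the first $2d-2h$ bits.
For $Y\in\G$, we write $Y|\ell$ for the set of prefixes of length~$\ell$ of its
arcs. Put $b=d+3$ and $w=2^{b-2h}$. Every function $\bits^b\to\F$ is a unique
linear combination of the monomials $m_e=\prod_{i:e_i=1}z_i$, where
$e\in\bits^b$. The \emph{rank} of $m_e$ is the integer $\sum_i e_i2^{i-1}$.

\begin{definition}\label{D:code}
Let $Y\in\G$ and $1\le\ell\le2d$. The set $D=(Y|(\ell-1))\times\bits$ contains
$Y|\ell$ and has at most $6n\le2^b$ elements. Let
$f_{Y,\ell}\colon\bits^b\to\F$ be the characteristic function of
$\iota_D(Y|\ell)$. The $\ell$-th \emph{round} of~$Y$ is the list of coefficients
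of $f_{Y,\ell}$ by decreasing rank, cut into $4^h$ \emph{blocks} of length~$w$.
The \emph{code} of~$Y$ is the concatenation $c_1(Y)\cdots c_J(Y)$ of the blocks
of all rounds. A \emph{$j$-class} is a non-empty set of the form
\[
  \{Y\in\G\mid c_1(Y)=u_1,\ \dots,\ c_j(Y)=u_j\}.
\]
\end{definition}

\noindent The code has total length $Jw=16dn$. We order~$\G$ by comparing codes
lexicographically, which is justified by the first item below.

\begin{proposition}\label{P:code}
Let $\X$ be a $j$-class and~$G$ its setwise stabilizer in~$W$.
\begin{enumerate}
\item The code of~$Y$ determines~$Y$ and can be computed in time $\tO(n)$.
\item If $g\in W$ maps some member of~$\X$ into~$\X$, then $g\in G$.
\item If $j<J$, then for every $g\in G$ there are a lower unitriangular
  matrix~$A_g$ and a vector~$t_g$ such that
  \[
    c_{j+1}(Y^g)=A_g\,c_{j+1}(Y)+t_g\qquad\text{for all }Y\in\X.
  \]
  For $g\in G\cap N$, we can take $A_g$ to be the identity.
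\end{enumerate}
\end{proposition}

\subsection{Lifting on the Lower Levels}\label{sec:lower}

The algorithm will construct classes $\G=\X_0\supseteq\X_1\supseteq\cdots$,
where $\X_j$ is the $j$-class with blocks $u_1,\dots,u_j$. We write $G_j$ for
the stabilizer of $\X_j$, and
\[
  H_{i,j}=N_i\cap G_j .
\]
By Proposition~\ref{P:code}, we have $G_j\le G_{j-1}$, and there is a
homomorphism $\tau_j\colon H_{0,j-1}\to\F^w$ such that
\[
  c_j(Y^g)=c_j(Y)+\tau_j(g)\qquad(Y\in\X_{j-1},\ g\in H_{0,j-1}).
\]
Moreover, $H_{i,j}$ is the kernel of $\tau_j$ on $H_{i,j-1}$. For $i<h$ and
$j\ge1$, the set
\[
  R_{i,j}=\{(\tau_j(g),\sigma_i(g))\mid g\in H_{i,j-1}\}
\]
is a homomorphic image of a group, and hence a vector space over~$\F$.

\begin{definition}
A \emph{table} for $(i,j)$ is a matrix $P_{i,j}$ such that
$(v,P_{i,j}v)\in R_{i,j}$ for all $v\in\tau_j(H_{i,j-1})$. A \emph{layer basis}
for $(i,j)$ is a set $B_{i,j}\subseteq H_{i,j}$ that $\sigma_i$ maps bijectively
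onto a basis of $\sigma_i(H_{i,j})$.
\end{definition}

\noindent The set $B_{i,j}\cup\dots\cup B_{h-1,j}$ generates $H_{i,j}$, by
descending induction on~$i$, and has fewer than~$n$ elements.

Suppose that we need an element of $H_{i,j-1}$ with a prescribed value
of~$\tau_j$. Linear algebra tells us which generators to multiply, but forming
the product takes time up to~$n^2$, and we will need about~$n$ such elements. A
table, on the other hand, yields the first layer of a suitable element by a
single linear map. We apply just that layer. This may destroy the agreement on
earlier blocks, but we know that the damage can be repaired within $N_{i+1}$.

\begin{algo}\label{A:lift}
The procedure $\Lift(i,j,Y)$ returns the identity if $i=h$ or $j=0$. Otherwise
it computes
\begin{align*}
  g_1&:=\Lift(i,\,j-1,\,Y),\\
  g_2&:=e_i\big(P_{i,j}\,(c_j(Y^{g_1})+u_j)\big),\\
  g_3&:=\Lift(i+1,\,j,\,Y^{g_1g_2}),
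\end{align*}
and returns $g_1g_2g_3$.
\end{algo}

\begin{proposition}\label{P:lift}
Suppose that tables for all $(i',j')$ with $j'\le j$ are given. If some element
of $N_i$ maps~$Y$ into $\X_j$, then $\Lift(i,j,Y)$ returns such an element. For
fixed~$i$ and~$j$, the procedure can be run on a batch of $\CO(n)$ digraphs in
total time $\CO((J+1)^h\cdot n^\omega)$.
\end{proposition}

\noindent The same procedure produces the generators from which the next tables
are built.

\begin{proposition}\label{P:tables}
Suppose that layer bases $B_{i,j-1}$ for all $i<h$ and a member of $\X_{j-1}$
are given.
\begin{enumerate}
\item Without knowing $u_j$, one can compute tables $P_{i,j}$ for all $i<h$ and
  the reduced echelon basis of $\tau_j(H_{0,j-1})$ in time $\tO(n^\omega)$.
\item Given in addition $u_1,\dots,u_j$, all earlier tables, and a member of
  $\X_j$, one can compute layer bases $B_{i,j}$ for all $i<h$ in time
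  $\tO((J+1)^h\cdot n^\omega)$.
\end{enumerate}
\end{proposition}

\subsection{Refinement on the Upper Levels}\label{sec:upper}

To find the least possible block $u_j$, we first factor out the translations.
Put $U=\tau_j(H_{0,j-1})$, and let $\rho(v)$ be the least element of $v+U$.
This is the unique element of $v+U$ that vanishes at all leading positions of
non-zero vectors in~$U$. Hence $\rho$ is linear with kernel~$U$, and its matrix
can be read off from the reduced echelon basis of~$U$. The \emph{residue} of
$Z\in\X_{j-1}$ is
\[
  r(Z)=\rho(c_j(Z)).
\]
It is the least $j$-th block that occurs in the $H_{0,j-1}$-orbit of~$Z$.
Residues can be refined one bit at a time:

\begin{lemma}\label{L:residue}
Let $Z,Z'\in\X_{j-1}$, $g\in G_{j-1}$ and $0\le p\le w$. Then $r(Z)$ and $r(Z')$
agree in their first~$p$ bits iff $r(Z^g)$ and $r(Z'^g)$ do.
\end{lemma}

\noindent Each bit thus leads to a subgroup of index at most two. We keep track
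of these subgroups modulo~$N$. A list $T=(g_1,\dots,g_t)$ of elements of a group
$\Gamma\le W$ is a \emph{series} for~$\Gamma$ if the groups
$\Gamma_q=\langle g_q,\dots,g_t\rangle(\Gamma\cap N)$, for $1\le q\le t+1$,
satisfy $\Gamma_1=\Gamma$ and $|\Gamma_q:\Gamma_{q+1}|=2$. For elements
of~$\Gamma$, this is a condition on their images in $W/N$ only. The following
is the standard elimination step, cf.~\cite{GHLSW87}.

\begin{lemma}\label{L:series}
\begin{enumerate}
\item The elements whose portrait has a single~$1$, at a string~$v$ with
  $|v|<d-h$, form a series for~$W$ when listed by increasing~$|v|$. Its length
  is less than $n/2^h$.
\item Let $(g_1,\dots,g_t)$ be a series for~$\Gamma$, and let
  $\chi\colon\Gamma\to\F$ be a non-zero homomorphism that vanishes on
  $\Gamma\cap N$. Let~$s$ be the last index with $\chi(g_s)=1$. Replacing $g_q$
  by $g_qg_s$ whenever $q<s$ and $\chi(g_q)=1$, and deleting~$g_s$, yields a
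  series for $\ker\chi$.
\end{enumerate}
\end{lemma}

\subsection{Combining the Two Parts}\label{sec:combine}

The algorithm maintains a set of \emph{live} indices~$k$, with an element
$a_k\in W$ for each, and we write $Z_k=Y_k^{a_k}$ for the current image
of~$Y_k$. All live inputs share one chain of groups, so that treating $3n$
inputs costs no more than treating one.

\begin{algo}\label{A:main}
Initially all indices are live, $a_k=1$, $T$ is the series of
Lemma~\ref{L:series}(1), and $B_{i,0}$ consists of the $e_i(a)$ for unit
vectors~$a$. For $j=1,\dots,J$, perform the following \emph{stage}.
\begin{enumerate}
\item Compute the tables $P_{i,j}$ and the matrix of~$\rho$
  (Proposition~\ref{P:tables}(1)).
\item For $p=1,\dots,w$, choose a live image~$Z$ and evaluate
  $\chi(g)=r(Z^g)_p+r(Z)_p$ for all~$g$ in~$T$.
  \begin{enumerate}
  \item If some value is~$1$, let~$g$ be the last element of~$T$ with this
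    value. Put $v_p:=0$, replace $a_k$ by $a_kg$ for all live~$k$ with
    $r(Z_k)_p=1$, and update~$T$ as in Lemma~\ref{L:series}(2).
  \item Otherwise, let $v_p$ be the least value of $r(Z_k)_p$ for live~$k$, and
    discard all~$k$ with $r(Z_k)_p\ne v_p$.
  \end{enumerate}
\item Put $u_j:=v_1\cdots v_w$. Replace $a_k$ by $a_k\cdot\Lift(0,j,Z_k)$ for
  all live~$k$.
\item Choose a live image~$Z$. Replace each~$g$ in~$T$ by
  $g\cdot\Lift(0,j,Z^g)$, and compute the layer bases $B_{i,j}$
  (Proposition~\ref{P:tables}(2)).
\end{enumerate}
Output a live image, the live indices with their elements~$a_k$, and the
elements of~$T$ and of the sets $B_{i,J}$.
\end{algo}

\noindent Over the whole run, Step~2 examines $\CO(n\log n)$ bit positions, but
case~(a) occurs fewer than $n/2^h$ times because it shortens~$T$. This accounts
for the first term of the bound in Theorem~\ref{T:orbit}. The other steps
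account for the second.

\section{Trivalent Graphs}\label{sec:trivalent}

We now apply Theorem~\ref{T:orbit} to trivalent graphs, given by adjacency
lists. Table~\ref{tab:times} compares the outcome with earlier algorithms.

\begin{table}[t]\centering
\caption{Run times for trivalent graphs with~$n$ vertices.}\label{tab:times}
\begin{tabular}{@{}l@{\quad}l@{\quad}l@{\quad}l@{}}
\toprule
Task & Type & Run time & Reference\\
\midrule
Isomorphism & deterministic & polynomial & \cite{Luks82}\\
Isomorphism & deterministic & $n^3\log n$ & \cite{GHLSW87}\\
Isomorphism & Las Vegas & $n^3$ & \cite{GHLSW87}\\
Canonization & deterministic & polynomial & \cite{BL83,FSS83}\\
\midrule
Both & deterministic & $\bound$ & Theorem~\ref{T:main}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Rooted Graphs}\label{sec:rooted}

Let~$X$ be a connected trivalent graph with at least two vertices, and let
$n=2^d$ be the least power of two not below its number of vertices. A
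\emph{root} of~$X$ is an ordered pair $\alpha=(\alpha_1,\alpha_2)$ of adjacent
vertices. Given a root, we distribute the vertices over a list of cells. The
list starts with the one-leaf cells $\alpha_1$ and $\alpha_2$, and we process
its cells in order. A cell~$C$ of height~$t$ is processed as follows.

\begin{enumerate}
\item Address the vertices of~$C$ by any layout of~$C$ in $\bits^t$. Let~$F$ be
  the set of neighbours of~$C$ that are not yet in a cell. If $F$ is empty, stop
  processing~$C$.
\item Every $u\in C$ has a neighbour that is already in a cell, and so has at
  most two edges into~$F$. Address these edges by appending distinct bits to the
  address of~$u$. For $v\in F$, let $S(v)\subseteq\bits^{t+1}$ be the set of
  addresses of the edges from~$C$ to~$v$.
\item If $|S(v)|=3$, then exactly two of its strings have a longer common prefix
  with each other than with the third. Remove these two. Now
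  $S(v)=\{x,y\}$ with $x\le y$, possibly $x=y$, and we define the \emph{key}
  \[
    \kappa(v)=(x_1+y_1,\ x_1,\ \dots,\ x_{t+1}+y_{t+1},\ x_{t+1}).
  \]
\item The sets $S(v)$ are disjoint, so the keys are distinct. Identify~$F$ with
  its set of keys, and append the cells of $\pack(F)$ to the list.
\end{enumerate}

\noindent Since~$X$ is connected, every vertex ends up in a cell. We sort the
final list stably by non-increasing height and let $\lambda_{X,\alpha}$ be a
layout of it in $\bits^d$. The construction involves arbitrary choices, but they
are absorbed by~$W$:

\begin{proposition}\label{P:address}
The map $\lambda_{X,\alpha}$ can be computed in time $\tO(n)$. If
$f\colon X\to X'$ is an isomorphism that takes~$\alpha$ to~$\alpha'$, then,
whatever choices are made in the two constructions, there is $g\in W_d$ such
that $\lambda_{X',\alpha'}(f(v))=\lambda_{X,\alpha}(v)^g$ for all vertices~$v$.
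\end{proposition}

\subsection{Canonical Forms and Automorphisms}

Let $Y_\alpha\in\G$ be the image of~$X$ under $\lambda_{X,\alpha}$, with each
edge represented by two opposite arcs. There are at most $3n$ roots, and by
Proposition~\ref{P:address} the union of the orbits $Y_\alpha^W$ depends only on
the isomorphism type of~$X$. Its least element therefore provides a canonical
form. Recall that a \emph{canonical labelling} assigns to each graph~$X$ an
isomorphism onto a graph on an initial segment of the integers, the
\emph{canonical form}, which depends only on the isomorphism type of~$X$.

\begin{theorem}\label{T:main}
For trivalent graphs with~$n$ vertices, a canonical labelling and generators of
the automorphism group can be computed deterministically in time
$\CO(\bound)$. In particular, within this time one can decide whether two
trivalent graphs are isomorphic, and find an isomorphism if they are.
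\end{theorem}

\section{Conclusion and Future Work}

We have shown that trivalent graph isomorphism can be decided in less than cubic
time, deterministically and with a canonical form as a by-product. The
improvement comes from replacing most of the non-commutative elimination in
$2$-groups by a recursion whose calls are matrix products. The result is
asymptotic, and we make no claim about practical performance.

Whether time $\CO(n^{3-\varepsilon})$ is possible remains open. In our
algorithm, the only obstacle is the number $(J+1)^h$ of calls in
Algorithm~\ref{A:lift}. A lifting procedure with $2^{\CO(h)}(\log n)^{\CO(1)}$
matrix products would allow a cut at height proportional to $\log n$, and hence
a polynomial saving. A second question is whether the method extends to degrees
four and five. There the relevant groups are still solvable, but they no longer
act by unitriangular matrices.

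\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{L:pack}}

(1) The heights are non-increasing, so the first number assigned to a cell of
height~$t$ is a multiple of~$2^t$. The cell therefore occupies a full subtree of
height~$t$ in $\bits^b$, and corresponding cells of the two lists occupy the
same subtree. On each of these subtrees, $f$ induces a tree automorphism. We
let~$g$ act by these automorphisms and fix all unused strings.

(2) There are at most $|D|\ell+1$ prefixes, and each addition involves
$\CO(\ell)$ cells. A bijection as in the statement induces an isomorphism between
the trees of prefixes of~$D$ and~$D'$, which may exchange the two children of a
node. The addition in Definition~\ref{D:pack} is symmetric in the two children.
By induction from the leaves, the family at each prefix is thus mapped
isomorphically onto the family at its image. The order is preserved because the
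heights within a family are distinct.

(3) By (2) and (1) there is a suitable~$g'$ that fixes all strings outside
$\iota_D(D)$. Suppose that~$g$ fixes the first $\max(\ell-r,0)$ bits, and let
$x\in D$ have the prefix~$v$ of that length. Then~$g$ maps the family at~$v$ to
itself. As the heights in this family are distinct, $x$ and $x^g$ lie in the
same cell of it. This cell has height at most~$r$, and it is a subtree of a cell
of $\pack(D)$, since cells are only ever joined. Hence $\iota_D(x)$ and
$\iota_D(x^g)$ agree in their first $b-r$ bits.\qed

\subsection{Proof of Proposition~\ref{P:code}}

(1) The set $Y|0$ consists of the empty string. Given $Y|(\ell-1)$, we know~$D$
and the injection~$\iota_D$, so the $\ell$-th round determines $Y|\ell$. Thus the
first~$\ell$ rounds determine $Y|\ell$, and $Y|2d=Y$. Each round is computed in
time $\tO(n)$, by Lemma~\ref{L:pack}(2) and the usual transform from a truth
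table to its coefficients, which takes $\CO(b2^b)$ additions.

(3) We first consider how $\gamma\in W_b$ acts on monomials. We have
\[
  m_e(z^\gamma)=\prod_{i:e_i=1}\big(z_i+\gamma[z_1\cdots z_{i-1}]\big),
\]
where $\gamma[z_1\cdots z_{i-1}]$ is a polynomial in $z_1,\dots,z_{i-1}$. Expand
the product. One term is~$m_e$. In any other term, let~$i$ be the largest index
at which the second summand is chosen. After reduction by $z^2=z$, all monomials
of this term have the same exponents as $m_e$ above~$i$ and do not contain~$z_i$,
whereas $m_e$ does. They therefore have smaller rank. If~$\gamma$ fixes the
first $b-2h$ bits, then a non-zero term has $i>b-2h$, so that even
$\lfloor\mathrm{rank}/w\rfloor$ is smaller. Consequently, the substitution
$z\mapsto z^\gamma$ changes each coefficient of a function by a linear
combination of coefficients that come earlier in the list. If~$\gamma$ fixes the
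first $b-2h$ bits, then only coefficients from earlier blocks are involved.

Now let block $j+1$ belong to round~$\ell$. By the proof of~(1), all $Y\in\X$
have the same set $Y|(\ell-1)$, and hence the same set~$D$. An element $g\in G$
stabilizes~$D$. Take $g'\in W_b$ from Lemma~\ref{L:pack}(3) with $r=2h$, and put
$\gamma=(g')^{-1}$. Then
\[
  f_{Y^g,\ell}(z)=f_{Y,\ell}(z^\gamma)\qquad\text{for all }Y\in\X.
\]
The blocks that precede block $j+1$ are constant on~$\X$. Their contribution is
the vector~$t_g$, and the contribution of block $j+1$ itself is given by a lower
unitriangular matrix~$A_g$. If $g\in N$, then~$g$ fixes the first
$\max(\ell-2h,0)$ bits of the strings in~$D$, because $\ell\le2d$. Then~$\gamma$
can be chosen to fix the first $b-2h$ bits, and $A_g$ is the identity.

(2) We use induction on~$j$; the case $j=0$ is trivial. Let $\X'$ be a
$(j+1)$-class contained in the $j$-class~$\X$, and let $Y,Y^g\in\X'$. By
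induction, $g$ stabilizes~$\X$. The affine map given by~(3) fixes $c_{j+1}(Y)$,
so~$g$ maps $\X'$ into itself. As $\X'$ is finite, $g$ stabilizes it.\qed

\subsection{Proof of Proposition~\ref{P:lift}}

Let $g\in N_i$ satisfy $Y^g\in\X_j$. We use induction on $j+h-i$. If $j=0$, then
$\X_j=\G$, and if $i=h$, then $g=1$. In both cases the identity is a correct
answer.

Otherwise, the hypothesis of the first recursive call holds because
$\X_j\subseteq\X_{j-1}$. So $g_1\in N_i$ and $Y':=Y^{g_1}\in\X_{j-1}$. The
element $g_1^{-1}g\in N_i$ maps $Y'$ into $\X_j\subseteq\X_{j-1}$, and hence lies
in $H_{i,j-1}$ by Proposition~\ref{P:code}(2). Its image under $\tau_j$ is
$v=c_j(Y')+u_j$. By the definition of a table, there is $g'\in H_{i,j-1}$ with
\[
  \tau_j(g')=v\qquad\text{and}\qquad\sigma_i(g')=P_{i,j}v=\sigma_i(g_2).
\]
The first equation says that $g'$ maps $Y'$ into $\X_j$. The second says that
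$g_2^{-1}g'\in N_{i+1}$. Thus some element of $N_{i+1}$ maps $Y^{g_1g_2}$ into
$\X_j$, which is the hypothesis of the second recursive call. It follows that
$g_1g_2g_3\in N_i$ maps~$Y$ into $\X_j$.

The number $\theta(i,j)$ of calls that do not return immediately satisfies
$\theta(h,j)=\theta(i,0)=0$ and
$\theta(i,j)=1+\theta(i,j-1)+\theta(i+1,j)$. Hence
\[
  \theta(i,j)=\binom{j+h-i}{j}-1<(J+1)^h .
\]
The tree of calls does not depend on~$Y$, so we traverse it once for the whole
batch. At each call, the applications of $P_{i,j}$ form one product of matrices
with $\CO(n)$ rows and columns. The remaining work consists of a constant number
of group operations, images of digraphs and code computations per input, which
take time $\tO(n^2)$ for the batch. Each call thus costs $\CO(n^\omega)$.\qed

\subsection{Proof of Proposition~\ref{P:tables}}

(1) With the given $Y\in\X_{j-1}$, we compute $\tau_j(g)=c_j(Y^g)+c_j(Y)$ for
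the fewer than~$n$ elements~$g$ of the layer bases, in time $\tO(n^2)$. These
vectors span $\tau_j(H_{0,j-1})$. For $i<h$, the pairs $(\tau_j(g),\sigma_i(g))$
with $g\in B_{i,j-1}\cup\dots\cup B_{h-1,j-1}$ span $R_{i,j}$. Compute the
reduced echelon basis of $R_{i,j}$, with the~$w$ coordinates of $\tau_j$ first.
Let $(v^{(q)},a^{(q)})$ be the basis vectors whose leading position $p_q$ is at
most~$w$. Every $v\in\tau_j(H_{i,j-1})$ equals $\sum_q v_{p_q}v^{(q)}$, so
$P_{i,j}v=\sum_q v_{p_q}a^{(q)}$ defines a table. Altogether we compute $h+1$
echelon forms.

(2) The remaining basis vectors have the form $(0,a)$, and these vectors~$a$
form a basis of $\{a\mid(0,a)\in R_{i,j}\}=\sigma_i(H_{i,j})$. For each of them,
and with the given $Z\in\X_j$, put
\[
  g_a=e_i(a)\cdot\Lift\big(i+1,\,j,\,Z^{e_i(a)}\big).
\]
There is $g\in H_{i,j}$ with $\sigma_i(g)=a$, and $e_i(a)^{-1}g\in N_{i+1}$ maps
$Z^{e_i(a)}$ into $\X_j$. So Proposition~\ref{P:lift} applies, and we get
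$g_a\in N_i$ with $\sigma_i(g_a)=a$ and $Z^{g_a}\in\X_j$. By
Proposition~\ref{P:code}(2), $g_a\in H_{i,j}$. The elements $g_a$ therefore form
a layer basis. We need one batch for each $i<h$.\qed

\subsection{Proof of Lemma~\ref{L:residue}}

The group $M=H_{0,j-1}$ is normal in $G_{j-1}$. For $m\in M$, we evaluate~$c_j$
on both sides of $Z^{mg}=(Z^g)^{g^{-1}mg}$ and obtain
$A_g\tau_j(m)=\tau_j(g^{-1}mg)$. Hence $A_gU=U$. Put $\delta=r(Z)+r(Z')$. Since
$\delta$ is congruent to $c_j(Z)+c_j(Z')$ modulo~$U$, we have
\[
  r(Z^g)+r(Z'^g)=\rho\big(A_g(c_j(Z)+c_j(Z'))\big)=\rho(A_g\delta).
\]
If $\delta=0$, this is zero. Otherwise, let~$q$ be the leading position
of~$\delta$. As $\delta$ is in the image of~$\rho$, no vector of~$U$ has leading
position~$q$. The vector $A_g\delta$ has leading position~$q$, because $A_g$ is
lower unitriangular. Adding a vector of~$U$ with an earlier leading position
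makes it larger, and adding one with a later leading position does not affect
its first~$q$ bits. So $\rho(A_g\delta)$ has leading position~$q$ as well.\qed

\subsection{Proof of Lemma~\ref{L:series}}

(1) Let $v_1,\dots,v_t$ be the strings in the given order, so that
$t=2^{d-h}-1$. Let $\Gamma_q$ be the set of elements whose portrait vanishes at
$v_1,\dots,v_{q-1}$. For $q\le t$, these elements fix the first $|v_q|$ bits,
and on such elements the portrait bits at depth $|v_q|$ add under
multiplication. So $\Gamma_q$ is a group, $\Gamma_{q+1}$ has index two in it,
and the $q$-th listed element lies in $\Gamma_q\setminus\Gamma_{q+1}$. Finally,
$\Gamma_1=W$ and $\Gamma_{t+1}=N$.

(2) Put $K=\ker\chi$, and note that $K\cap N=\Gamma\cap N$. For $q>s$ we have
$\Gamma_q\le K$, and for $q\le s$ the group $\Gamma_q\cap K$ has index two in
$\Gamma_q$. Hence $\Gamma_s\cap K=\Gamma_{s+1}$, and for $q<s$ the group
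$\Gamma_{q+1}\cap K$ has index two in $\Gamma_q\cap K$. The new $q$-th element
lies in $\Gamma_q\cap K$. It does not lie in $\Gamma_{q+1}$, because
$g_s\in\Gamma_{q+1}$ and $g_q\notin\Gamma_{q+1}$.\qed

\subsection{Proof of Theorem~\ref{T:orbit}}

\subsubsection*{Correctness.} We show that the following holds after stage~$j$
of Algorithm~\ref{A:main}.
\begin{enumerate}
\item[(I1)] The code of $Y^*$ begins with $u_1\cdots u_j$.
\item[(I2)] An index~$k$ is live iff $Y_k^W$ meets $\X_j$, and then
  $Z_k\in\X_j$.
\item[(I3)] $T$ is a series for $G_j$, and the tables and layer bases up to~$j$
  are correct.
\end{enumerate}
For $j=0$ this follows from Lemma~\ref{L:series}(1). Assume it for $j-1$, and
put $M=H_{0,j-1}$. The members of $\bigcup_kY_k^W$ in $\X_{j-1}$ form an
$M$-invariant set. So the least $j$-th block in this set, which is $c_j(Y^*)$,
is also the least residue in it, and equals $r(Y^*)$.

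For $0\le p\le w$, let $\Z_p$ be the set of $Z\in\X_{j-1}$ whose residue begins
with $v_1\cdots v_p$, and let $\Gamma^{(p)}$ be its stabilizer in~$W$. We claim
that after~$p$ iterations of Step~2,
\begin{itemize}
\item $Y^*\in\Z_p$;
\item $k$ is live iff $Y_k^W$ meets $\Z_p$, and then $Z_k\in\Z_p$;
\item $T$ is a series for $\Gamma^{(p)}$.
\end{itemize}
For $p=0$ this is the induction hypothesis. By Proposition~\ref{P:code}(2) and
Lemma~\ref{L:residue}, an element of~$W$ that maps one member of $\Z_p$ into
$\Z_p$ lies in $\Gamma^{(p)}$. Also $M\le\Gamma^{(p)}\le G_{j-1}$ whenever $\Z_p$
is non-empty, so that $\Gamma^{(p)}\cap N=M$.

Suppose that the claim holds for $p-1$, and write $\Gamma=\Gamma^{(p-1)}$. For
live~$k$, the members of $Y_k^W$ in $\Z_{p-1}$ are precisely those of
$Z_k^\Gamma$. By Lemma~\ref{L:residue}, for $g\in\Gamma$ the value
$\chi(g)=r(Z^g)_p+r(Z)_p$ does not depend on $Z\in\Z_{p-1}$. Hence~$\chi$ is a
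homomorphism. It vanishes on~$M$, so it is zero iff it vanishes on~$T$.

If $\chi\ne0$, then each orbit $Z_k^\Gamma$ contains a digraph whose $p$-th
residue bit is~$0$, and case~(a) moves $Z_k$ to such a digraph. If $\chi=0$,
then this bit is constant on each orbit $Z_k^\Gamma$, and case~(b) retains the
orbits on which it is least. In both cases $v_p=r(Y^*)_p$ and
$\Gamma^{(p)}=\ker\chi$. Together with Lemma~\ref{L:series}(2), this proves the
claim for~$p$.

For $p=w$ we obtain $u_j=r(Y^*)=c_j(Y^*)$, which is (I1). As $\rho(u_j)=u_j$,
the set $\Z_w$ consists of exactly those digraphs that some element of~$M$ maps
into $\X_j$. Thus an orbit meets $\Z_w$ iff it meets $\X_j$, and the calls in
Step~3 satisfy the hypothesis of Proposition~\ref{P:lift}. This gives (I2).

Next, $G_j\le\Gamma^{(w)}$, since $G_j$ stabilizes the non-empty subset $\X_j$
of~$\Z_w$. Conversely, for $g\in\Gamma^{(w)}$ and $Z\in\X_j$ we have
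$Z^g\in\Z_w$. So $m=\Lift(0,j,Z^g)\in N$ satisfies $Z^{gm}\in\X_j$, and
$gm\in G_j$. Hence $\Gamma^{(w)}$ and $G_j$ have the same image in $W/N$, and
Step~4 moves the elements of~$T$ into $G_j$ without changing their images. It
therefore produces a series for~$G_j$. With Proposition~\ref{P:tables}, we
obtain (I3).

By Proposition~\ref{P:code}(1), $\X_J=\{Y^*\}$. So $G_J$ is the stabilizer
of~$Y^*$. It is generated by~$T$ and the layer bases, which have fewer than~$2n$
elements together. All three outputs are thus correct.

\subsubsection*{Run time.} By Propositions~\ref{P:lift} and~\ref{P:tables},
Steps~1, 3 and~4 take time $\tO((J+1)^h n^\omega)$ per stage, and hence
$\tO((J+1)^{h+1}n^\omega)$ in total.

For Step~2, we store the blocks $c_j(Z_k)$ of all live images. Computing them at
the start of a stage takes time $\tO(n^2)$, which is covered by the previous
bound. A single residue bit is the inner product of a block with a row of the
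matrix of~$\rho$, and costs $\CO(w)$. We never compute entire residues. In one
iteration, the bits $r(Z_k)_p$ thus cost $\CO(nw)=\CO(n^2/4^h)$. Each value
$\chi(g)$ costs $\tO(n)$, so all of them cost $\tO(n^2/2^h)$. There are
$Jw=16dn$ iterations in the whole run, for a total of $\tO(n^3/2^h)$.

In case~(a), we also update~$T$, the elements $a_k$, the images $Z_k$ and their
stored blocks, in time $\tO(n^2)$. Each occurrence of this case shortens~$T$,
and no step lengthens it. It therefore occurs fewer than $n/2^h$ times, which
again gives $\tO(n^3/2^h)$.

Finally, let $h=\lfloor0.55\sqrt d\rfloor$, which satisfies $2h\le d$. Then
\[
  \log\big((J+1)^{h+1}\big)\le2h^2+\CO(\sqrt d\log(d+1))\le0.605\,d+o(d),
\]
so the second term of the bound is at most $n^{2.985+o(1)}$. The first term is
$\tO(n^3/2^{0.55\sqrt{\log n}})$. Both are in $\CO(\bound)$.\qed

\subsection{Proof of Proposition~\ref{P:address}}

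Processing a cell~$C$ takes time $|C|\cdot(\log n)^{\CO(1)}$ by
Lemma~\ref{L:pack}(2), since $|F|\le2|C|$ and keys have length $\CO(\log n)$.
The cells are disjoint, so the total is $\tO(n)$.

We run the constructions for $(X,\alpha)$ and $(X',\alpha')$ side by side. We
show that at all times the two lists have equal length and that~$f$ maps
corresponding cells isomorphically onto each other. This holds initially.
Consider the processing of corresponding cells $C,C'$ of height~$t$. Then~$f$
maps~$F$ onto the corresponding set~$F'$. By Lemma~\ref{L:pack}(1), the map
induced by~$f$ on the addresses of vertices of~$C$ is given by an element of
$W_t$. Each vertex of~$C$ has at most two edges into~$F$, so we can choose
portrait bits at depth~$t$ to obtain $\gamma\in W_{t+1}$ that induces the map on
edge addresses. Thus $S(f(v))=S(v)^\gamma$ for all $v\in F$. This remains true
after the removal in Step~3, which refers only to lengths of common prefixes.

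We claim that $\kappa(v)\mapsto\kappa(f(v))$ preserves lengths of longest common
prefixes. Let $S(v)=\{x,y\}$ with $x\le y$. The first $2i$ bits of $\kappa(v)$
determine, and are determined by, the unordered pair
\[
  \{x_1\cdots x_i,\ y_1\cdots y_i\}.
\]
So agreement of two keys in their first $2i$ bits is preserved and reflected
by~$\gamma$. Suppose that two keys agree in these bits, with $i\le t$. The next
bit of a key is $x_{i+1}+y_{i+1}$, which is symmetric in~$x$ and~$y$. Under
$\gamma$, it changes by
\[
  \gamma[x_1\cdots x_i]+\gamma[y_1\cdots y_i],
\]
and this amount is the same for both keys. So agreement in the first $2i+1$ bits
is preserved and reflected as well, which proves the claim.

By Lemma~\ref{L:pack}(2), $f$ maps the cells appended to the first list
isomorphically onto those appended to the second, in order. This completes the
induction. Stable sorting permutes both lists in the same way, and
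Lemma~\ref{L:pack}(1) yields the required $g\in W_d$.\qed

\subsection{Proof of Theorem~\ref{T:main}}

First let~$X$ be connected with at least two vertices. Rounding the number of
vertices up to a power of two changes the bound only by a constant factor. We
compute $Y_\alpha$ for all roots~$\alpha$ in time $\tO(n^2)$ and apply
Theorem~\ref{T:orbit} with $h=\lfloor0.55\sqrt d\rfloor$. We obtain $Y^*$, the
set~$R$ of roots~$\alpha$ with $Y^*\in Y_\alpha^W$, and elements $a_\alpha$ with
$Y_\alpha^{a_\alpha}=Y^*$. For $\alpha\in R$, the map
\[
  \mu_\alpha(v)=\lambda_{X,\alpha}(v)^{a_\alpha}
\]
is an isomorphism from~$X$ onto $Y^*$ with its isolated points removed. By
Proposition~\ref{P:address}, $Y^*$ depends only on the isomorphism type of~$X$.
Fix $\beta\in R$. Composing $\mu_\beta$ with the increasing enumeration of the
non-isolated points of~$Y^*$ gives a canonical labelling.

The maps $\mu_\alpha^{-1}\circ\mu_\beta$ for $\alpha\in R$ are automorphisms
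of~$X$, and so are the maps $\mu_\beta^{-1}\circ s\circ\mu_\beta$ for~$s$ in the
stabilizer of~$Y^*$ in~$W$. We show that they generate all automorphisms.
Let~$f$ be one, and let~$\alpha$ be the image of~$\beta$ under~$f$. By
Proposition~\ref{P:address}, there is $g\in W$ with
$\lambda_{X,\alpha}(f(v))=\lambda_{X,\beta}(v)^g$ for all~$v$. In particular
$Y_\alpha=Y_\beta^g$, so $\alpha\in R$. The element $s=a_\beta^{-1}ga_\alpha$
stabilizes $Y^*$ and satisfies $\mu_\alpha(f(v))=\mu_\beta(v)^s$. Hence
\[
  f=(\mu_\alpha^{-1}\circ\mu_\beta)\circ(\mu_\beta^{-1}\circ s\circ\mu_\beta).
\]
It suffices to let~$s$ range over the $\CO(n)$ generators supplied by
Theorem~\ref{T:orbit}.

For an arbitrary trivalent graph, we treat each connected component separately,
single vertices being trivial. We sort the canonical forms of the components
lexicographically and take their disjoint union in this order. The automorphism
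group is generated by the generators found for the components together with
exchanges of consecutive components that have equal canonical forms. These
$\CO(n)$ permutations can be written down in time $\CO(n^2)$. The function
$\nu^2/2^{\sqrt{\log\nu}/2}$ is increasing on the positive integers, so the run
times for the components add up to $\CO(\bound)$.

Finally, two graphs are isomorphic iff their canonical forms are equal, and in
that case one canonical labelling followed by the inverse of the other is an
isomorphism.\qed

\end{document}
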